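\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}

\title[A short proof of a magnetic tunneling formula]{A short proof of the tunneling formula for radial wells in a homogeneous magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Morin's asymptotic formula for the eigenvalue splitting produced by two radial, compactly supported wells in a constant magnetic field. Seen from outside, a radial well is a point source. This gives the hopping coefficient exactly, with no oscillatory integral to estimate. The proof allows slightly closer wells and yields the prefactor in closed form.
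\end{abstract}

\maketitle

\section{Introduction}

The two lowest eigenvalues of a symmetric double well are exponentially close in the semiclassical limit. Without magnetic field, their difference has been understood since the works of Harrell \cite{Ha} and Helffer and Sj\"ostrand \cite{HS}. A magnetic field makes the interaction between the wells oscillate. For radial wells in a constant field, Fefferman, Shapiro and Weinstein \cite{FSW22} bounded the splitting from both sides, Helffer and Kachmar \cite{HK} identified its exponential rate, and Morin \cite{Mo} obtained an asymptotic equivalent. The purpose of this note is to prove Morin's theorem by a more elementary route.

Fix $B>0$ and $L>0$, and write $X=(x,y)\in\R^2$. We study the operator
\begin{equation}\label{eq:H}
\cH_h=\cL_h+v_\ell+v_r,\qquad \cL_h=(-ih\nabla-\mathbf A)^2,\qquad \mathbf A=\tfrac B2(-y,x),
\end{equation}
on $L^2(\R^2)$, where $v_\ell(x,y)=v(x+L,y)$ and $v_r(x,y)=v(x-L,y)$. Conjugation by $e^{iBxy/2h}$ turns $\mathbf A$ into the gauge $(0,Bx)$ of \cite{Mo}, so the spectra are the same.

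\begin{assumption}\label{ass}
The function $v\le 0$ is smooth, radial and supported in $\{|X|\le a\}$. Its minimum $v_0<0$ is attained only at the origin, and $v''(0)>0$.
\end{assumption}

We identify radial functions with their profiles. Set $\omega=\sqrt{B^2+2v''(0)}>B$ and
\[
p(r)=\sqrt{\tfrac{B^2r^2}{4}+v(r)-v_0},\quad \tilde p(r)=\sqrt{\tfrac{B^2r^2}{4}-v_0},\quad d(r)=\int_0^r p,\quad \tilde d(r)=\int_0^r\tilde p .
\]
Thus $d$ and $\tilde d$ are the Agmon distances to the origin with and without the well. Note that $d-\tilde d$ is constant on $[a,\infty)$.

\begin{theorem}\label{thm:main}
Let $v$ satisfy Assumption \ref{ass} and let $L\ge(1+\frac{\sqrt2}{2})a$. As $h\to0$, the two lowest eigenvalues of $\cH_h$ satisfy
\[
\lambda_2(h)-\lambda_1(h)=2C\,h^{\frac12}e^{-S/h}\,(1+o(1)),
\]
where
\begin{align}
S&=2d(L)+\int_0^L\big(\tilde p(2L-r)-\tilde p(r)\big)\dd r=2d(2L)-\tilde d(2L),\label{eq:S}\\
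C&=\frac{2\omega^2L^{3/2}}{\sqrt{\pi\,\tilde p(2L)}}\,\exp\int_0^{2L}\Big(\frac{\omega}{p(r)}-\frac{\omega}{2\tilde p(r)}-\frac2r\Big)\dd r>0.\label{eq:C}
\end{align}
\end{theorem}

The two forms of $S$ agree because $d(2L)-d(L)=\tilde d(2L)-\tilde d(L)$. Theorem \ref{thm:main} contains \cite[Theorem 1]{Mo}, which assumes $L>(1+\frac{\sqrt3}{2})a$.

The proof in \cite{Mo} takes three semiclassical results as input: the magnetic harmonic approximation, the WKB theorem for one well, and a description of the low spectrum based on Agmon estimates. It then constructs an interaction matrix and writes the hopping coefficient $w_h$ as an oscillatory triple integral, which is evaluated by a complex Gaussian integration and a two-dimensional Laplace method. We replace this computation by the identity
\begin{equation}\label{eq:key}
w_h=-\frac{u(2L)^2}{G(2L)},
\end{equation}
where $u$ is the one-well state and $G$ is the Green function of the Landau Hamiltonian at the same energy. Its proof is one integration by parts. We also do without the three inputs and the interaction matrix. The only results used without proof are textbook ones: basic self-adjointness and ground state properties, the spectrum of the harmonic oscillator, the IMS formula, the min-max principle, and Laplace's method in one real variable.

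\medskip
\textit{Remark 1.} Identity \eqref{eq:key} explains the exponent: the numerator contributes $2d(2L)$ and the denominator $-\tilde d(2L)$. We have not seen it stated for this model, but the mechanism is old. It is that of Newton's theorem on spherical masses, and of multiple scattering theory for spherical wells \cite{KR}.

\medskip
\textit{Remark 2.} The proof needs only $L>a$ and $\tilde d(2L)<2\tilde d(2L-a)$. The same requirement appears, in an equivalent form, in \cite[Section 4.2]{Mo}. Our smaller threshold for $L$ comes from checking it by a scaling argument.

\medskip
\textit{Remark 3.} Several other ingredients have precedents. The explicit form of $u$ outside the well goes back to \cite{FSW22}. It is written as a multiple of $G$ in \cite{FSW25,BFG}, which treat non-radial wells, and the asymptotics of $G$ are computed in \cite{BFG}. Both papers also separate even and odd functions. Temple's inequality was applied to double wells in \cite{Ha}, and Lemma \ref{lem:gap} uses the localization argument of \cite{Si}. Proposition \ref{prop:u} is known \cite{HK}; our proof is a variant of the Liouville--Green method \cite[Chapter 6]{Ol}.

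\medskip
\textit{Strategy.} Section \ref{sec:sw} gives the asymptotics of $u$ and $G$. Section \ref{sec:dw} reduces the splitting to $w_h$, using one trial function of each parity. In Section \ref{sec:hop} we prove \eqref{eq:key} and conclude. Throughout, $h$ is small, and $\langle\cdot,\cdot\rangle$ is linear in its first argument.

\section{The single well}\label{sec:sw}

In polar coordinates,
\begin{equation}\label{eq:polar}
\cL_h=-h^2\Delta+\tfrac{B^2r^2}{4}+ihB\partial_\theta .
\end{equation}
Let $\varphi$ be the normalized positive ground state of the \emph{non-magnetic} operator $-h^2\Delta+\frac{B^2r^2}{4}+v$, and let $\mu_h$ be its energy. The potential is smooth, radial and confining, so $\varphi(X)=u(|X|)$ is smooth, radial and in $H^1(\R^2)$. By \eqref{eq:polar},
\begin{equation}\label{eq:u}
(\cL_h+v)\varphi=\mu_h\varphi,\qquad\text{that is,}\qquad \frac{h^2}{r}(ru')'=(p^2+v_0-\mu_h)\,u .
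\end{equation}
We never need to know that $\varphi$ is the ground state of $\cL_h+v$.

\begin{proposition}\label{prop:u}
We have $\mu_h=v_0+h\omega+\cO(h^2)$. The function $ru'$ is non-positive and bounded. For each fixed $r>0$, as $h\to0$,
\begin{equation}\label{eq:wkb}
u(r)^2\sim\frac{\omega^2r}{4\pi h\,p(r)}\exp\Big(-\frac{2d(r)}{h}+\int_0^r\Big(\frac{\omega}{p(s)}-\frac2s\Big)\dd s\Big).
\end{equation}
\end{proposition}

\begin{proof}
We compare $u$ with the WKB function
\[
\chi(r)=\exp\Big(-\frac1h\int_0^r p_h\Big),\qquad p_h=p+hk,\qquad k=\frac{p'+p/r-\omega}{2p}.
\]
The function $p/r$ extends smoothly and evenly to $\R$. It is at least $B/2$, and equals $\omega/2$ at $0$. Hence $k$ extends to a smooth odd function. Since $p=\tilde p$ for $r\ge a$, it follows that $k$, $k'$ and $k/r$ are bounded on $(0,\infty)$. Therefore $Q=k^2-k'-k/r$ is bounded, and for small $h$,
\[
p_h\ge Br/4,\qquad \chi\le e^{-Br^2/8h}.
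\]
From $h\chi'=-p_h\chi$ and the definition of $k$ we get
\[
\frac{h^2}{r}(r\chi')'=\Big(p_h^2-hp_h'-\frac{hp_h}{r}\Big)\chi=(p^2-h\omega+h^2Q)\,\chi .
\]
With \eqref{eq:u}, this shows that the Wronskian $W=r(u'\chi-u\chi')$ satisfies
\begin{equation}\label{eq:W}
W'=(\kappa-Q)\,ru\chi,\qquad \kappa=h^{-2}(v_0+h\omega-\mu_h).
\end{equation}

\emph{The energy.} We have $W(0)=0$. Both $W$ and $W'$ are integrable on $(0,\infty)$ because $\varphi\in H^1$, so $W$ also vanishes at infinity. Integrating \eqref{eq:W} and using $u\chi>0$ gives $|\kappa|\le\|Q\|_\infty$, which is the first claim.

\emph{Monotonicity.} The function $p$ increases from $0$ near the origin, $p\ge Br/2$ everywhere, and $0<\mu_h-v_0=\cO(h)$. So for small $h$, the function $p^2+v_0-\mu_h$ changes sign exactly once, from negative to positive. By \eqref{eq:u}, $ru'$ starts from $0$, decreases, and then increases. If it became positive it would stay so, and $\varphi$ would not be in $L^2$. This proves the second claim.

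\emph{The profile.} We integrate \eqref{eq:W} from $r$ to $\infty$, and use that $u$ is non-increasing and that $s\le4p_h(s)/B$. With $M=8\|Q\|_\infty/B$,
\[
|W(r)|\le2\|Q\|_\infty\,u(r)\int_r^\infty s\chi(s)\dd s\le Mu(r)\int_r^\infty p_h\chi=Mh\,u(r)\chi(r).
\]
This says that $|(\ln(u/\chi))'|\le Mh/r$. Hence, with $c_h=u(1)/\chi(1)$,
\[
u=c_h\,\chi\, e^{\beta},\qquad|\beta(r)|\le Mh|\ln r|\quad\text{for all }r>0 .
\]
Substituting $r=\sqrt h\,t$ in $\|\varphi\|^2=1$ gives
\[
1=2\pi h\,c_h^2\int_0^\infty(\chi^2e^{2\beta})(\sqrt h\,t)\,t\dd t .
\]
As $h\to0$ the integrand tends to $te^{-\omega t^2/2}$, and it is at most $2(1+t^2)e^{-Bt^2/4}$ for small $h$. By dominated convergence, $c_h^2\sim\omega/(2\pi h)$. So $u(r)^2\sim\frac{\omega}{2\pi h}\chi(r)^2$ for fixed $r$. This is \eqref{eq:wkb}, because $-2k=(\ln(r/p))'+\omega/p-2/r$ and $r/p\to2/\omega$ at $0$.
\end{proof}

We turn to the Green function. Mehler's Gaussian
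\[
E_t(X)=\frac{B}{4\pi h\sinh(Bht)}\exp\Big(-\frac{B|X|^2}{4h}\coth(Bht)\Big)
\]
satisfies $\partial_tE_t=-\cL_hE_t$, as one checks with \eqref{eq:polar}. It has mass $1/\cosh(Bht)$ and tends to $\delta_0$ as $t\to0$. Since $\mu_h<0$, the function $G=\int_0^\infty e^{\mu_ht}E_t\dd t$ is in $L^1(\R^2)$, and in the sense of distributions
\begin{equation}\label{eq:green}
(\cL_h-\mu_h)G=-\int_0^\infty\partial_t(e^{\mu_ht}E_t)\dd t=\delta_0 .
\end{equation}
Setting $s=Bht$, we find
\begin{equation}\label{eq:Gint}
G(r)=\frac1{4\pi h^2}\int_0^\infty\exp\Big(-\frac{Br^2}{4h}\coth s+\frac{\mu_hs}{Bh}\Big)\frac{\mathrm ds}{\sinh s}.
\end{equation}
In particular $G$ is smooth and positive for $r>0$, and $G$ and $rG'$ tend to $0$ as $r\to\infty$.

\begin{lemma}\label{lem:G}
There is a constant $q_h>0$ such that $u=q_hG$ on $[a,\infty)$. For each fixed $r>0$, as $h\to0$,
\begin{equation}\label{eq:Gas}
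G(r)\sim\frac{h^{-3/2}}{\sqrt{8\pi r\tilde p(r)}}\exp\Big(-\frac{\tilde d(r)}{h}+\int_0^r\frac{\omega}{2\tilde p(s)}\dd s\Big).
\end{equation}
\end{lemma}

\begin{proof}
On $[a,\infty)$, both $u$ and $G$ solve the differential equation in \eqref{eq:u}, so $r(u'G-uG')$ is constant. It tends to $0$ at infinity, since $u$ and $ru'$ are bounded. Thus $u/G$ is constant there.

By Proposition \ref{prop:u}, the integrand in \eqref{eq:Gint} is
\[
e^{-\Phi(s)/h}\,\frac{e^{(\omega+\cO(h))s/B}}{\sinh s},\qquad\Phi(s)=\frac{Br^2}{4}\coth s+\frac{|v_0|}{B}s .
\]
The phase $\Phi$ is strictly convex. It grows like $1/s$ at $0$ and like $s$ at infinity, which makes both ends of the integral negligible. Its minimum is at the point $\sigma$ given by $\sinh\sigma=Br/(2\sqrt{|v_0|})$. There $\coth\sigma=2\tilde p/(Br)$, so that
\[
\Phi''(\sigma)\sinh^2\sigma=r\tilde p,\qquad\frac{\mathrm d}{\mathrm dr}\Phi(\sigma)=\frac{Br}{2}\coth\sigma=\tilde p,\qquad\frac{\mathrm d\sigma}{\mathrm dr}=\frac{B}{2\tilde p}.
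\]
Both $\Phi(\sigma)$ and $\sigma$ tend to $0$ with $r$. Hence $\Phi(\sigma)=\tilde d(r)$ and $\sigma/B=\int_0^r(2\tilde p)^{-1}$. Laplace's method gives $G(r)\sim(4\pi h^2)^{-1}\sqrt{2\pi h/(r\tilde p)}\,e^{\omega\sigma/B-\Phi(\sigma)/h}$, which is \eqref{eq:Gas}.
\end{proof}

\section{The double well}\label{sec:dw}

From now on $L>a$. The magnetic translations and the inversion,
\[
(\tau_bf)(x,y)=e^{iBby/2h}f(x-b,y),\qquad(Pf)(X)=f(-X),
\]
are unitary and commute with $\cL_h$. They satisfy $\tau_b\tau_c=\tau_{b+c}$ and $P\tau_b=\tau_{-b}P$. Put $\varphi_\ell=\tau_{-L}\varphi$ and $\varphi_r=\tau_L\varphi=P\varphi_\ell$. By \eqref{eq:u},
\begin{equation}\label{eq:res}
(\cH_h-\mu_h)\varphi_\ell=v_r\varphi_\ell,\qquad(\cH_h-\mu_h)\varphi_r=v_\ell\varphi_r .
\end{equation}
The hopping coefficient is
\begin{equation}\label{eq:w}
w_h=\langle v_\ell\varphi_\ell,\varphi_r\rangle=\langle v\varphi,\tau_{2L}\varphi\rangle .
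\end{equation}
Since $\cH_h$ commutes with $P$, it is the direct sum of its restrictions $\cH_h^+$ and $\cH_h^-$ to even and odd functions. Let $\lambda_\pm$ be the bottom of the spectrum of $\cH_h^\pm$.

\begin{theorem}\label{thm:split}
For small $h$, the numbers $\lambda_+$ and $\lambda_-$ are the two lowest eigenvalues of $\cH_h$, and
\[
\lambda_\pm=\mu_h\pm w_h(1+o(1))+\cO\big(h^{-1}u(2L-a)^2\big).
\]
\end{theorem}

\subsection{A gap lemma}

Set $\gamma=(\omega-B)/2>0$.

\begin{lemma}\label{lem:gap}
For small $h$, the spectrum of each operator $\cH_h^\pm$ below $\mu_h+\gamma h$ is either empty or a single simple eigenvalue.
\end{lemma}

\begin{proof}
By \eqref{eq:polar}, $\cL_h+\frac12v''(0)r^2=-h^2\Delta+\frac{\omega^2r^2}{4}+ihB\partial_\theta$. The polar eigenbasis of the harmonic oscillator diagonalizes this operator, with eigenvalues
\[
h\omega(2n+|m|+1)-hBm,\qquad n\ge0,\quad m\in\mathbf Z .
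\]
It is therefore at least $h(2\omega-B)=h(\omega+2\gamma)$ on the orthogonal complement of the Gaussian $g$ with $n=m=0$.

Take a smooth real partition $\eta_\ell^2+\eta_r^2+\eta_\infty^2=1$ with $|\nabla\eta_j|=\cO(h^{-1/3})$. Here $\eta_\ell$ and $\eta_r$ are the translates to $(-L,0)$ and $(L,0)$ of a radial function $\eta$, equal to $1$ for $|X|\le h^{1/3}$ and to $0$ for $|X|\ge2h^{1/3}$. For $f$ in the domain of $\cH_h$, the IMS formula reads
\[
\langle\cH_hf,f\rangle=\sum_j\Big(\langle\cH_h\eta_jf,\eta_jf\rangle-h^2\|f\nabla\eta_j\|^2\Big)\ge\sum_j\langle\cH_h\eta_jf,\eta_jf\rangle-\cO(h^{4/3})\|f\|^2 .
\]
On the support of $\eta_\infty$ we have $v_\ell+v_r\ge v_0+ch^{2/3}$ for some $c>0$. On the support of $\eta$ we have $v=v_0+\frac12v''(0)r^2+\cO(h^{4/3})$, because $v$ is even.

Suppose that $f$ is orthogonal to $\tau_{-L}(\eta g)$ and $\tau_L(\eta g)$. Then $\tau_L(\eta_\ell f)$ and $\tau_{-L}(\eta_rf)$ are orthogonal to $g$. Using also $\cL_h\ge0$ for the term $j=\infty$, we obtain
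\[
\langle\cH_hf,f\rangle\ge\big(v_0+h(\omega+2\gamma)-\cO(h^{4/3})\big)\|f\|^2\ge(\mu_h+\gamma h)\|f\|^2 .
\]
If $f$ is even or odd, the two orthogonality conditions are equivalent, since $P$ exchanges $\tau_{-L}(\eta g)$ and $\tau_L(\eta g)$. The lemma follows from the min-max principle.
\end{proof}

\subsection{Proof of Theorem \ref{thm:split}}

Fix a sign, and put $T=\cH_h^\pm-\mu_h$ and $\psi=\varphi_\ell\pm\varphi_r$. We have $\frac{B^2}{4}\int|X|^2\varphi^2\le\mu_h-v_0=\cO(h)$, so the mass of $\varphi$ outside $\{|X|<L\}$ tends to $0$. Hence $\langle\varphi_\ell,\varphi_r\rangle\to0$ and $\|\psi\|^2\to2$.

Let $\varepsilon=u(2L-a)$, which is exponentially small by \eqref{eq:wkb}. Since $u$ is non-increasing, $|\varphi_\ell|\le\varepsilon$ on the support of $v_r$. So \eqref{eq:res} and the symmetry $P$ give
\[
\|T\psi\|=\cO(\varepsilon),\qquad\langle\psi,T\psi\rangle=\pm2w_h+2\int v_r|\varphi_\ell|^2=\pm2w_h+\cO(\varepsilon^2).
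\]
In particular $w_h$ is real, and the Rayleigh quotient $\rho=\langle\psi,T\psi\rangle/\|\psi\|^2$ satisfies
\[
\rho=\pm w_h(1+o(1))+\cO(\varepsilon^2),\qquad\rho=\cO(\varepsilon)=o(h).
\]
The bottom $\nu=\lambda_\pm-\mu_h$ of the spectrum of $T$ thus obeys $\nu\le\rho<\gamma h$. By Lemma \ref{lem:gap} it is a simple eigenvalue, and the rest of the spectrum lies in $[\gamma h,\infty)$. This proves the first assertion.

It also shows that $\langle(T-\nu)\psi,(T-\gamma h)\psi\rangle\ge0$, by the spectral theorem. Expanding this product gives Temple's inequality,
\[
(\rho-\nu)(\gamma h-\rho)\le\frac{\|T\psi\|^2}{\|\psi\|^2}-\rho^2 .
\]
Therefore $0\le\rho-\nu=\cO(\varepsilon^2/h)$. \qed

\section{The hopping coefficient}\label{sec:hop}

\begin{theorem}\label{thm:w}
For $L>a$ and small $h$,
\[
w_h=-\frac{u(2L)^2}{G(2L)}=-C\,h^{\frac12}e^{-S/h}\,(1+o(1)),
\]
with $S$ and $C$ given by \eqref{eq:S} and \eqref{eq:C}.
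\end{theorem}

\subsection{Proof of Theorem \ref{thm:w}}

By Lemma \ref{lem:G}, the integrable function $F=\varphi-q_hG$ is supported in $\{|X|\le a\}$. By \eqref{eq:u} and \eqref{eq:green},
\[
(\cL_h-\mu_h)F=-v\varphi-q_h\delta_0 .
\]
The function $f=\tau_{2L}\varphi$ is smooth, and $(\cL_h-\mu_h)f=0$ on $\{|X|<2L-a\}$, which is a neighborhood of the support of $F$. We pair the last display with $f$, which is allowed because both sides have compact support. As $\cL_h$ is formally symmetric, we get
\[
-\langle v\varphi,f\rangle-q_h\overline{f(0)}=\int F\,\overline{(\cL_h-\mu_h)f}=0 .
\]
Now $\langle v\varphi,f\rangle=w_h$ by \eqref{eq:w}, while $f(0)=u(2L)$ and $q_h=u(2L)/G(2L)$. This proves the first equality. The second is the quotient of \eqref{eq:wkb} by \eqref{eq:Gas} at $r=2L$, where $p=\tilde p$. \qed

\subsection{The error term, and proof of Theorem \ref{thm:main}}

By \eqref{eq:wkb}, the remainder in Theorem \ref{thm:split} is $\cO(h^{-2}e^{-2d(2L-a)/h})$. By Theorem \ref{thm:w}, it is $o(|w_h|)$ provided that
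\[
2d(2L-a)-S=2\tilde d(2L-a)-\tilde d(2L)
\]
is positive. The function
\[
\frac{\tilde d(r)}{r^2}=\int_0^1\sqrt{\frac{B^2t^2}{4}+\frac{|v_0|}{r^2}}\dd t
\]
is strictly decreasing, and the hypothesis $L\ge(1+\frac{\sqrt2}{2})a$ means that $2L\le\sqrt2\,(2L-a)$. Hence
\[
\tilde d(2L)<\Big(\frac{2L}{2L-a}\Big)^2\tilde d(2L-a)\le2\tilde d(2L-a),
\]
as required. We conclude that
\[
\lambda_2(h)-\lambda_1(h)=|\lambda_+-\lambda_-|=2|w_h|(1+o(1))=2C\,h^{\frac12}e^{-S/h}(1+o(1)).
\]
This completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
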